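\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{xspace}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\threepartition}{\textsc{3-Partition}\xspace}
\newcommand{\strippacking}{\textsc{Strip Packing}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hmax}{h_{\max}}

\title{Optimal additive hardness for strip packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strip packing asks for a packing of rectangles into a strip of fixed width that uses as little height as possible. Adamaszek, Kociumaka, Pilipczuk and Pilipczuk proved that no ratio below $12/11$ is achievable on polynomially bounded input data, unless $\mathrm{P}=\mathrm{NP}$. The threshold was later found to be $5/4$.

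These lower bounds rely on items whose height is a large fraction of the optimum. For shorter items, Jansen and Solis-Oba compute a packing of height $(1+\varepsilon)\OPT+\hmax$, where $\hmax$ is the largest item height. On polynomially bounded data, the known reductions only exclude an additive term below $\hmax/3$.

We close this gap: it is NP-hard to replace $\hmax$ by $c\cdot\hmax$ for any $c<1$, even on polynomially bounded data. More precisely, if all heights are at most $\alpha\cdot\OPT$, then the ratio $1+\alpha-O(\alpha^{5/4})$ is NP-hard to achieve, while $1+\alpha+\varepsilon$ is achievable. We also show that the optimal lower bound of $5/4$ holds already for squares.
\end{abstract}

\section{Introduction}

An instance of \strippacking consists of a width $W\in\mathbb{N}$ and a collection of rectangles with widths $w_i\in\mathbb{N}$ and heights $h_i\in\mathbb{N}$. A packing places the rectangles in $[0,W]\times[0,\infty)$, without rotation and with pairwise disjoint interiors. Its height is the largest $y$-coordinate reached by a rectangle. We write $\OPT$ for the minimum height of a packing, and $\hmax=\max_i h_i$.

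\paragraph{Motivation.}
A rectangle can be read as a job that needs $w_i$ consecutive processors for $h_i$ units of time. Two assumptions are then natural: the number of processors is moderate, and no single job lasts for a large part of the schedule. Each of them is known to make approximation easier. We ask how much the first one still helps once the second is made.

\paragraph{Related work.}
For numbers given in binary, Harren et al.~\cite{HJPS14} gave a $(5/3+\varepsilon)$-approximation, and \textsc{Partition} excludes ratios below $3/2$. Kenyon and R\'emila~\cite{KR00} obtained height $(1+\varepsilon)\OPT+O(\hmax/\varepsilon^2)$. Jansen and Solis-Oba~\cite{JS09} obtained
\begin{equation}\label{eq:js}
(1+\varepsilon)\OPT+\hmax
\end{equation}
in polynomial time for every fixed $\varepsilon>0$. The reduction from \textsc{Partition} shows that the coefficient of $\hmax$ is optimal, but it needs exponentially large widths.

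For polynomially bounded data, Nadiradze and Wiese~\cite{NW16} achieved the ratio $7/5+\varepsilon$, which was lowered to $4/3+\varepsilon$ in~\cite{GGIK16,JR17}. Adamaszek et al.~\cite{AKPP17} ruled out an approximation scheme by proving a lower bound of $12/11$. Henning et al.~\cite{HJRS20} raised the bound to $5/4$, and Jansen and Rau~\cite{JR19} matched it with a $(5/4+\varepsilon)$-approximation.

This line of work does not determine the best additive term in~\eqref{eq:js} for polynomially bounded data. The strong NP-hardness of bin packing does not determine it either: a constant number of bins is handled by dynamic programming, and with many bins $\hmax$ is absorbed by $\varepsilon\OPT$. The reductions of~\cite{AKPP17} and~\cite{HJRS20} create a gap of $1$ with $\hmax=5$ and $\hmax=3$, respectively. To our knowledge, the resulting coefficient $1/3$ was the best lower bound. After adding rectangles of full width, it excludes ratios below $1+\alpha/3$ on instances with $\hmax\le\alpha\cdot\OPT$, for $\alpha\le 3/4$.

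\paragraph{Our results.}
We raise the coefficient from $1/3$ to $1$. Thus~\eqref{eq:js} is optimal also for polynomially bounded data, in contrast to the threshold $3/2$ given by \textsc{Partition}.

\begin{theorem}\label{thm:additive}
For every $c\in(0,1)$ there is $\varepsilon>0$ such that it is NP-hard to find a packing of height at most $(1+\varepsilon)\OPT+c\cdot\hmax$. This holds even if all dimensions are given in unary and every rectangle has height at least $c\cdot\hmax$.
\end{theorem}

The same reduction determines the approximation threshold for short items up to a lower-order term. The corresponding upper bound $1+\alpha+\varepsilon$ follows from~\eqref{eq:js}.

\begin{theorem}\label{thm:short}
There is a constant $C$ such that, for every sufficiently small $\alpha>0$, it is NP-hard to approximate \strippacking within a factor of $1+\alpha-C\alpha^{5/4}$ on instances with $\hmax\le\alpha\cdot\OPT$, even if all dimensions are given in unary.
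\end{theorem}

We do not determine the exact threshold for a fixed small $\alpha$. For unrestricted heights, a short transformation strengthens the theorems of~\cite{AKPP17} and~\cite{HJRS20} to square items. The constant is optimal by~\cite{JR19}.

\begin{theorem}\label{thm:squares}
For every $\varepsilon>0$, approximating \strippacking within a factor of $5/4-\varepsilon$ is NP-hard, even if all items are squares and all dimensions are given in unary.
\end{theorem}

All three bounds extend to quasi-polynomial time, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}(n)})$.

Our main reduction uses many copies of the three-row instance of~\cite{AKPP17}, with a large constant $Q$ added to every height. In a no-instance each copy loses one unit of height, and we want these losses to add up to $Q$. The danger is that the copies can be merged, since a merged instance is easy to rearrange. To penalize merging, we place each copy between two \emph{funnels}. A funnel is a stack of slightly shortened rectangles of increasing widths, and it forms a shallow recess. Two recesses have room for exactly one copy. The key step, Claim~\ref{cl:funnel}, shows that funnels cannot be combined into a substantially deeper recess without increasing the height by $Q$ elsewhere.

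\section{Hardness of approximation with short items}

We reduce from \threepartition, which is strongly NP-complete~\cite{GJ79}. The input consists of integers $s_1,\ldots,s_{3n}$ with sum zero, given in unary, and the question is whether they split into triples with sum zero.

Fix an integer $Q\ge 14$ and put
\[
t=400Q,\qquad r=440t^2Q,\qquad R=2tr,\qquad K=R+3t=O(Q^4).
\]
All these numbers are constants. We construct in polynomial time an instance with polynomially bounded dimensions, all heights at least $Q-1$, $\hmax=Q+8$ and $\OPT\ge KQ$, such that
\begin{equation}\label{eq:gap}
\OPT\le KQ+1\ \text{ for a yes-instance,}\qquad \OPT>(K+1)Q-12\ \text{ for a no-instance.}
\end{equation}
We allow fractional heights; they become integral after multiplication by $2tr$. The \emph{offset} of a rectangle is its height minus $Q$, and the offset of a set of rectangles is the sum of their offsets.

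\paragraph{Chains and levels.}
Two placed rectangles \emph{$x$-overlap} if their open projections to the $x$-axis intersect. A \emph{chain} in a packing is a sequence of rectangles in which each one $x$-overlaps the next and lies below it. The total height of a chain is at most the height of the packing.

Suppose that a set $X$ of packed rectangles contains no chain of $K+1$ rectangles. The \emph{level} of a rectangle of $X$ is the maximum number of rectangles in a chain in $X$ that ends with it. Levels lie in $\{1,\ldots,K\}$. If two rectangles of $X$ $x$-overlap, then the lower one has a smaller level. In particular, every level has total width at most $W$.

Conversely, consider a list of rows of equal total width, each laid out from $x=0$ without gaps. A \emph{path} picks one rectangle from each row so that consecutive picks $x$-overlap. If we drop the rectangles into the strip row by row, the height of the resulting packing is the total height of some chain. This chain extends to a path, by filling in the skipped rows along vertical lines. Hence the packing is no higher than the largest total height of a path.

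\paragraph{Construction.}
We use the following result from~\cite[Section~2]{AKPP17}. One can compute polynomially bounded positive integers $a,b$, with $b/3$ an integer exceeding every $|s_i|$, such that the rectangles below fit into a box of width $W_0=2(a+b)n$ and height $11$ if and only if the input is a yes-instance. We list them as width${}\times{}$height, in three families of total width $W_0$ each:
\begin{itemize}
\item[$A$:] $n$ rectangles $(a+b)\times5$ and $n$ rectangles $(a+b)\times4$;
\item[$B$:] $2n$ rectangles $a\times2$, $n$ rectangles $b\times3$, and a rectangle $(b/3+s_i)\times1$ for each $i$;
\item[$C$:] $n$ rectangles $(a+b)\times4$, $n-1$ rectangles $(a+b)\times5$, one $a\times5$ and one $b\times5$.
\end{itemize}
We add to each family a \emph{block} of width $49W_0$. Its height is $2$ in $A$, $8$ in $B$, and $1$ in $C$. We call the resulting families \emph{ideal}. They have total width $50W_0$, and their mean heights (area divided by width) are
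\[
\mu_A=2.05,\qquad \mu_B=7.88,\qquad \mu_C=1.07,\qquad\text{with }\ \mu_A+\mu_B+\mu_C=11 .
\]

Take $t$ copies of each ideal family and number them $1,\ldots,3t$. Let $\eta=(8n)^{3t}$ and $\Lambda=100n\eta$. We turn each copy into a \emph{core} in three steps.
\begin{enumerate}
\item Add $Q$ to all heights and multiply all widths by $\Lambda$. The ideal heights thus become offsets.
\item In types $A$ and $C$, widen the block by $3\eta$. In type $B$, widen every rectangle of offset $1$ by $2\eta$, narrow every rectangle of offset $3$ by $6\eta$, and add a \emph{pad} of width $3\eta$ and offset $0$.
\item In copy number $j$, widen every rectangle other than the block by $(8n)^{j-1}$, and narrow the block by the total amount added.
\end{enumerate}
Every core has at most $8n$ rectangles and total width $L:=50W_0\Lambda+3\eta$. The \emph{mean} of a core is $\mu_A$, $\mu_B$ or $\mu_C$, according to its type.

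\begin{claim}\label{cl:core}
The cores have the following properties.
\begin{enumerate}[(I)]
\item\label{p:unique} A set of core rectangles of total width exactly $L$ is one of the $3t$ cores.
\item\label{p:yes} For a yes-instance, three cores of types $A,B,C$ can be laid out as three rows so that every path has offset at most $11$.
\item\label{p:no} For a no-instance, lay out any nonempty list of cores as rows, each in any order, and let $\mu$ be the sum of their means. Then there is a path whose offset $\kappa$ satisfies $\kappa\ge\mu$, and moreover $\kappa\ge12$ or $\kappa\ge\mu+1/100$.
\end{enumerate}
\end{claim}

\begin{proof}
\eqref{p:unique} Step~3 changes the total width of the set by $\sum_j z_j(8n)^{j-1}$, where $|z_j|<8n$, and $z_j=0$ exactly when the set contains all or none of core $j$. This sum is smaller than $\eta$ in absolute value. Since $L$ and all widths before Step~3 are multiples of $\eta$, the sum is zero, and so every $z_j$ is zero. The set is therefore a union of cores, and by its width it is a single core.

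\eqref{p:yes} Start each row with its block and continue in the order used in~\cite{AKPP17}. In $A$ the offsets are $5,4,5,4,\ldots$ In $C$ they are $5,4,5,\ldots,4,5$, with the rectangle of ideal width $b$ first and that of ideal width $a$ last. In $B$, which is the middle row, repeat $n$ times the offsets $1,1,1,2,3,2$, using one triple of the solution each time, and finish with the pad.

Ignore Step~3 for a moment. Put the origin at the right end of the block of $A$, and write $a'=\Lambda a$ and $b'=\Lambda b$. The picture has period $2a'+2b'$. In the first period, $A$ has offset $4$ on $(a'+b',2a'+2b')$, and $C$ has offset $4$ on $(b',a'+2b')$. The rectangles of $B$ with offsets $2,3,2$ occupy
\[
(b'+3\eta,\ a'+b'+3\eta),\qquad (a'+b'+3\eta,\ a'+2b'-3\eta),\qquad (a'+2b'-3\eta,\ 2a'+2b'-3\eta).
\]
The first two lie inside the interval of $C$, and the last two inside the interval of $A$, with margins of at least $3\eta$. Also, the block of $B$ ends $3\eta$ before the other blocks. Step~3 moves each endpoint by less than $\eta$, so these containments persist. A path through the block of $B$ thus has offset $2+8+1$. Every other path has offset at most $5+1+5$, $4+2+5$ or $4+3+4$, according to its middle rectangle.

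\eqref{p:no} Lay out the corresponding ideal families in the same orders, omitting the pads, and let $\kappa$ be the largest total height of a path there. Consecutive rectangles of this path have projections that share an interval of length at least $1$, which is $\Lambda$ after scaling. Steps~2 and~3 move each endpoint by at most $10n\eta<\Lambda/2$. So the same rectangles form a path in the cores, and its offset is $\kappa$. Averaging over vertical lines in the ideal layout gives $\kappa\ge\mu$.

Suppose that $\kappa\le11$ and $\kappa<\mu+1/100$. As $100\mu$ and $\kappa$ are integers, $\mu=\kappa$. Let $n_A,n_B,n_C$ count the cores of each type. From $\mu\le11$ we get $n_B\le1$ and $n_A+n_C\le10$. Since $\mu$ is an integer, $5n_A-12n_B+7n_C$ is divisible by $100$. This number lies in $[-12,70]$, so it is zero, which forces $n_A=n_B=n_C=1$.

Dropping the three ideal rows now gives a packing of height at most $11$. A vertical line through the block of height $8$ has room only for the blocks of the other two rows. The three blocks have equal widths, so they fill a column of height $11$. Deleting this column leaves a packing of the original rectangles in a $W_0\times11$ box, which is impossible for a no-instance.
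\cqed\end{proof}

We can now describe the output instance. Set
\[
U=4(L+R),\qquad N=8R+4,\qquad W=NU .
\]
The rectangles come in $K$ rows, each of total width $W$.
\begin{description}
\item[(core rows)] Each of the $3t$ cores forms a row together with a \emph{full bar} of width $W-L$ and offset $0$.
\item[(funnel rows)] For $1\le f\le2t$ and $1\le i\le r$, let
\[
p(f,i)=L+2t(i-1)+f,\qquad x(f,i)=2R+2\bigl((f-1)r+i\bigr).
\]
Row $i$ of funnel $f$ consists of four rectangles:
\begin{itemize}
\item a \emph{peg} of width $p(f,i)$ and offset $-11/(2r)$;
\item a \emph{short bar} of width $x(f,i)U-p(f,i)$ and offset $0$;
\item a \emph{marker} of width $U$ and offset $1/(2t)$;
\item a \emph{long bar} of width $(N-1-x(f,i))U$ and offset $0$.
\end{itemize}
\end{description}
Bars and markers are called \emph{large}. The peg widths are pairwise distinct and lie in $(L,U/4]$. The numbers $x(f,i)$ are distinct even integers in $[2R+2,4R]$. Hence short bars are wider than $W/4$, while long and full bars are wider than $W/2$. There are $K$ bars of the latter two kinds, so $\OPT\ge KQ$.

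\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[x=1cm,y=0.35cm]
\foreach \y in {0,...,8}{\draw (0,\y) rectangle (12,{\y+1});}
\foreach \y in {3,4,5}{\draw[fill=black!55] (0,\y) rectangle (0.7,{\y+1});}
\foreach \k in {1,2,3}{
  \draw[fill=black!15] (0,{3-\k}) rectangle ({0.7+0.3*\k},{4-\k});
  \draw[fill=black!15] (0,{5+\k}) rectangle ({0.8+0.3*\k},{6+\k});
  \fill ({3+0.4*\k},{3-\k}) rectangle ({3.2+0.4*\k},{4-\k});
  \fill ({4.2+0.4*\k},{5+\k}) rectangle ({4.4+0.4*\k},{6+\k});
}
\end{tikzpicture}
\end{center}
\caption{One group of rows, not to scale and with offsets ignored. Cores are dark gray, pegs are light gray, markers are black, and bars are white.}\label{fig:group}
\end{figure}

\paragraph{From partition to packing.}
Suppose that the input is a yes-instance. We stack $t$ groups of rows, as in Figure~\ref{fig:group}. From the bottom, group $g$ consists of:
\begin{enumerate}
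\item rows $r,r-1,\ldots,1$ of funnel $2g-1$;
\item three core rows of types $A,B,C$, with the cores at the left wall, laid out as in Claim~\ref{cl:core}\eqref{p:yes};
\item rows $1,2,\ldots,r$ of funnel $2g$.
\end{enumerate}
Each funnel row is laid out in the order peg, short bar, marker, long bar.

Consider a path through one group. It uses at most one marker in each funnel: if it uses the marker of row $i$, then it lies to the left of the marker in all rows $i'>i$ of that funnel. In the core rows it uses either three full bars or three core rectangles. The core rectangles have offset at most $11$. If the path uses them, it must use all $2r$ pegs of the group, because the pegs widen as we move away from the cores. These pegs have offset $-11$. So each group contributes offset at most $1/t$, and $\OPT\le KQ+1$.

\paragraph{From packing to partition.}
Fix a packing of height $H\le(K+1)Q-12$. We first show that it consists of $K$ levels, and that these are the rows of the construction.

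Sort the rectangles by nonincreasing width. The large rectangles come first, then the pegs, and then the core rectangles. Let $X$ be the longest prefix that contains no chain of $K+1$ rectangles, and define levels with respect to $X$. Large rectangles have height at least $Q$, so all of them belong to $X$.

\begin{claim}\label{cl:levels}
The large rectangles on each level are exactly the large rectangles of one row. Every peg in $X$ lies on the level of its own row.
\end{claim}

\begin{proof}
Each level contains exactly one of the $K$ bars wider than $W/2$. No other large rectangle fits next to a full bar, and at most one short bar fits next to a long bar. Hence each of the $R$ levels with a long bar has exactly one short bar, and these levels contain all the markers.

Round the widths of the short bars up to multiples of $U$. On each of these $R$ levels the large rectangles still have total width at most $NU$. The sum over these levels is $RNU$, so equality holds on each of them. If a level has the short bar with parameter $x$ and the long bar with parameter $x'$, it thus contains $1+x'-x$ markers. This number is odd, hence at least $1$. There are only $R$ markers, so it equals $1$ and $x=x'$. As the markers are identical, the first statement follows.

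Call the width left uncovered by the large rectangles of a level its \emph{slack}. It equals $L$ for a core row and $p(f,i)$ for a funnel row. Consider the pegs of $X$ from the widest one. By induction, all levels whose slack exceeds the width of the current peg are already filled by wider pegs. The current peg therefore fits only on its own level.
\cqed\end{proof}

We may now speak of \emph{core levels} and \emph{funnel levels}. For $0\le k<N$, say that a rectangle \emph{covers cell $k$} if its projection contains the point $(k+\frac12)U$. Imagine rounding the widths of the large rectangles of a level up to multiples of $U$ and laying them out in their current order. All slacks are at most $U/4$, so no endpoint moves by more than $U/4$, and each rectangle covers the same cells as before. In particular, on every level each cell is covered by a large rectangle. A marker that lies between its two bars is called \emph{inner}; it covers cell $x(f,i)$ or cell $N-1-x(f,i)$.

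\begin{claim}\label{cl:funnel}
A sequence of consecutive funnel levels with monotone slacks has length at most $\frac{23}{22}r$. Consequently, the pegs of these rows have total offset at least $-23/4$.
\end{claim}

\begin{proof}
Call a funnel level a \emph{valley} if it and both adjacent levels have inner markers, and its marker covers a smaller cell than the other two. Define \emph{peaks} symmetrically. A funnel level is \emph{exceptional} if it is a valley, a peak, or its marker is not inner.

Pick on every level the large rectangle covering cell $0$, except that on each valley we pick the marker. No two valleys are adjacent, and the bars picked next to a valley cover the cell of its marker. So we obtain a chain of $K$ large rectangles. It contains the markers of all valleys, and all markers that lie to the left of both their bars. Its height is less than $(K+1)Q$, so it contains fewer than $2tQ$ markers. Together with the mirror argument, this shows that fewer than $4tQ$ levels are exceptional.

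Removing the exceptional levels cuts the given sequence into at most $4tQ$ segments. Distinct inner markers cover distinct cells, so along each segment the cell of the marker is strictly monotone. The possible cells of the inner markers of one funnel lie in two ranges, and all $4t$ ranges are pairwise disjoint. Thus each segment splits into at most $4t$ consecutive pieces, each coming from a single funnel. Counting the exceptional levels as pieces too, we get at most $16t^2Q+4tQ\le20t^2Q$ pieces.

Traverse the sequence in the direction of increasing slack. By the definition of $p(f,i)$, the index $i$ never decreases, and it strictly increases at each step inside a piece. The length is therefore at most $r+20t^2Q=\frac{23}{22}r$.
\cqed\end{proof}

\begin{claim}\label{cl:all}
The set $X$ contains all rectangles.
\end{claim}

\begin{proof}
Let $v\in X$ be a large rectangle or a peg, on level $\ell$. We first show that
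\begin{equation}\label{eq:depth}
\mathrm{top}(v)\ge\ell Q-23/4,\qquad H-\mathrm{bottom}(v)\ge(K-\ell+1)Q-23/4 .
\end{equation}
Build a chain downwards from $v$, one level at a time, choosing a large rectangle whenever one $x$-overlaps the current rectangle. From a large rectangle this is always possible. If it is impossible from a peg, then the slack of the next level is at least the width of the peg. That level is then a funnel level whose own peg is wider. This wider peg belongs to $X$ and fills the slack, so we continue with it. The chain thus consists of pegs of increasing widths, followed by large rectangles only. Claim~\ref{cl:funnel} gives the first inequality. The second follows by going upwards.

Suppose now that some rectangle $z$ follows $X$ in the sorted order. Then $X\cup\{z\}$ contains a chain $v_1,\ldots,v_{K+1}$, which passes through $z$. Let $v_j$ be the last large rectangle or peg before $z$ in this chain, and $v_{j'}$ the first one after $z$. The level of $v_j$ is at least $j$, and the level of $v_{j'}$ is at most $j'-1$. The $j'-j-1$ rectangles between them have nonnegative offsets, with the possible exception of $z$. By~\eqref{eq:depth},
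\[
H\ \ge\ \Bigl(jQ-\frac{23}{4}\Bigr)+\Bigl((j'-j-1)Q-\frac{11}{2r}\Bigr)+\Bigl((K-j'+2)Q-\frac{23}{4}\Bigr)\ >\ (K+1)Q-12 .
\]
If $v_j$ or $v_{j'}$ does not exist, the same bound holds with $j=0$ or $j'=K+2$, respectively. This contradicts the choice of the packing.
\cqed\end{proof}

The total width of all rectangles is $KW$, so every level is filled without gaps. By Claims~\ref{cl:levels} and~\ref{cl:core}\eqref{p:unique}, every level consists of exactly the rectangles of one row. Their order is arbitrary; in particular, a core may lie partly to the left and partly to the right of its full bar.

Assume, for a contradiction, that the input is a no-instance. A \emph{run} is a maximal sequence of consecutive core levels. For a run $\rho$, let $\mu(\rho)$ be the sum of the means of its cores, so that $\sum_\rho\mu(\rho)=11t$. Delete the full bars of $\rho$ and close the gaps, which lays out its cores in $[0,L]$. Fix a path $P_\rho$ in this layout as in Claim~\ref{cl:core}\eqref{p:no}, and let $\kappa(\rho)$ be its offset.

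\begin{claim}\label{cl:sum}
Every set $J$ of runs satisfies
\[
\sum_{\rho\in J}\kappa(\rho)-\min\Bigl(11t,\ \frac{23}{2}|J|\Bigr)<2Q .
\]
\end{claim}

\begin{proof}
We construct a left and a right chain, each with one rectangle on every level. For each run in $J$, and each of the two vertical directions, walk away from the run for as long as we meet funnel levels whose pegs touch the left wall and have increasing widths. Call the levels visited in this way \emph{trapped}. The left chain picks:
\begin{itemize}
\item on a level of a run $\rho\in J$, the rectangle of $P_\rho$ if it lies to the left of the full bar, and the full bar otherwise;
\item on a trapped level, the peg;
\item on any other level, the leftmost large rectangle.
\end{itemize}

We check that consecutive picks $x$-overlap. In a run $\rho\in J$, the projection of each pick contains the projection that the corresponding rectangle of $P_\rho$ has in the layout in $[0,L]$. This handles steps inside the run. On a level adjacent to the run, the pick touches the left wall and is wider than $L$, which handles steps into and out of the run. Two picked pegs both touch the wall, and two leftmost large rectangles both cover cell $0$. The remaining case is a trapped level next to a level of the third kind. The walk stopped there, so the latter is a core level, has no peg at the left wall, or has a narrower one. In each case its leftmost large rectangle starts before the trapped peg ends.

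Define the right chain symmetrically, using the same paths $P_\rho$ with the layout shifted to $[W-L,W]$. Each rectangle of each $P_\rho$, $\rho\in J$, belongs to exactly one of the two chains.

Only pegs have negative offsets. No peg touches both walls, so no peg is used by both chains, and all pegs together have offset $-11t$. Moreover, for a given run and direction, at most one of the two walks is nonempty, since the adjacent level has only one peg. By Claim~\ref{cl:funnel}, the pegs used have total offset at least $-2\cdot\frac{23}{4}|J|$. Hence the sum of the offsets of the two chains is at least the left-hand side of the claim. Each chain has $K$ rectangles and height less than $(K+1)Q$, so this sum is less than $2Q$.
\cqed\end{proof}

Call a run \emph{heavy} if $\kappa(\rho)\ge12$, and \emph{light} otherwise. One of the two classes has total mean at least $11t/2$.

If it is the heavy class, let $J$ be the set of heavy runs. Each of them has $\kappa(\rho)-\frac{23}{2}\ge\kappa(\rho)/24\ge\mu(\rho)/24$. The left-hand side in Claim~\ref{cl:sum} is then at least $11t/48>2Q$.

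If it is the light class, then there are at least $t/2$ light runs, because each has $\mu(\rho)\le\kappa(\rho)\le11$. Let $J$ be the set of all runs. By Claim~\ref{cl:core}\eqref{p:no}, the left-hand side is at least
\[
\sum_\rho\bigl(\kappa(\rho)-\mu(\rho)\bigr)\ \ge\ \frac t2\cdot\frac1{100}\ =\ 2Q .
\]
Both cases contradict Claim~\ref{cl:sum}. The input is therefore a yes-instance, and~\eqref{eq:gap} is proved.

\paragraph{Choice of the parameters.}
For Theorem~\ref{thm:additive}, choose $Q$ with $c(Q+8)\le Q-14$, and let $\varepsilon=1/(KQ+1)$. All heights are at least $Q-1\ge c\cdot\hmax$. For a yes-instance,
\[
(1+\varepsilon)\OPT+c\cdot\hmax\le KQ+2+(Q-14)=(K+1)Q-12 ,
\]
so a packing with this guarantee distinguishes the two cases of~\eqref{eq:gap}.

For Theorem~\ref{thm:short}, take the largest $Q$ with $K\le1/\alpha$. Then $Q=\Theta(\alpha^{-1/4})$, and $Q\ge14$ for small $\alpha$. Let $D=\lceil(Q+8)/\alpha\rceil\ge KQ$, and add $D-KQ$ rectangles of dimensions $W\times1$. This raises the optimum by exactly $D-KQ$, so $\OPT\ge D$ and $\hmax\le\alpha\cdot\OPT$. The two cases become $\OPT\le D+1$ and $\OPT>D+Q-12$. Since $D+1\le(Q+10)/\alpha$, the ratio of these bounds is at least
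\[
1+\alpha\cdot\frac{Q-13}{Q+10}=1+\alpha-O(\alpha^{5/4}).
\]
Theorems~\ref{thm:additive} and~\ref{thm:short} follow.

\section{Hardness of approximation for squares}

We now prove Theorem~\ref{thm:squares}. Henning et al.~\cite[Section~3]{HJRS20} showed that it is NP-hard to decide whether a \strippacking instance with integer dimensions, given in unary, has a packing of height $4$. We encode the widths of such an instance as small perturbations of large squares, in the spirit of Leung et al.~\cite{LTWYC90}.

\paragraph{Construction.}
We may assume that all heights are at most $4$, all widths are at most $W$, and the total area is at most $4W$. Packings can be taken to have integer coordinates, so adding $1\times1$ rectangles until the area is exactly $4W$ does not change the answer.

Let $0<\varepsilon<1/4$ and $Z=\lceil5W/\varepsilon\rceil$. Replace rectangle $i$ by a square of side $h_iZ+w_i$. Add $\sum_i h_i(4-h_i)$ \emph{plain} squares of side $Z$, and set the width of the strip to $W'=Z\sum_i h_i+W$. Square $i$ has \emph{weight} $h_i$, and a plain square has weight $1$. The sum of weight times side over all squares equals $4W'$.

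\paragraph{From rectangles to squares.}
A packing of height $4$ fills four unit rows without gaps. Number the rectangles by nondecreasing left coordinate $x_i$. For each row, go through $i=1,2,\ldots$, and append square $i$ if rectangle $i$ occupies this row, and $h_i$ plain squares otherwise. Square $i$ gets the same left coordinate $Z\sum_{j<i}h_j+x_i$ in all of its rows, and every row gets width $W'$. Giving each row height $Z+W$ yields a packing of height at most $4(Z+W)$.

\paragraph{From squares to rectangles.}
In a packing of height less than $5Z$, every chain has total weight at most $4$. For a square of weight $h$, let $k$ be the maximum weight of a chain ending with it, and assign the square to rows $k-h+1,\ldots,k$. Squares that $x$-overlap get disjoint sets of rows, so each of the four rows has total width at most $W'$. These widths add up to $4W'$, so no row has a gap.

Consider the sum of $w_j$ over the non-plain squares preceding square $i$ in one of its rows. It is congruent modulo $Z$ to the left coordinate of square $i$, and it is at most $4W<Z$. Hence it is the same in all rows of square $i$; call it $x_i$. In the same way, the sum of $w_j$ over a whole row equals $W$. Placing rectangle $i$ at coordinate $x_i$ in the rows of square $i$ gives a packing of height $4$.

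Since $5Z/(4(Z+W))>5/4-\varepsilon$, Theorem~\ref{thm:squares} follows.

\end{document}
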